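\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{v_{\rm ol}}

\begin{document}

\title{Optimal feedback flashing ratchets with any number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A collective feedback flashing ratchet transports $N$ Brownian particles by switching a common periodic potential according to their positions. We characterize the protocol of maximal flux for every $N$ and every smooth nonconstant potential. It switches on the potential when a weighted sum of the forces is positive, and the weights lie between explicit positive constants independent of $N$. The optimal flux $v_N$ decreases strictly with $N$ and obeys $\max\{\vol,cN^{-3/4}\}\le v_N\le\vol+CN^{-1/2}$, where $\vol$ is the best open-loop flux. Both exponents are sharp. The exponent $1/2$ is attained by symmetric potentials, and $3/4$ by the usual two-harmonic ratchet when it is weak and is driven against its asymmetry. Finally, we show that periodic switching, the usual benchmark for $N\to\infty$, can yield an arbitrarily small fraction of the optimal flux.
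\end{abstract}

\maketitle

\section{Introduction}

A flashing ratchet turns thermal noise into directed motion by repeatedly applying and removing a periodic potential~\cite{rei02}. In open-loop operation the switching times are fixed beforehand, and a variational argument has singled out the square wave as the best modulation~\cite{tar98}. In closed-loop operation they depend on the observed positions of the particles. This can increase the flux considerably~\cite{cao04}, and it has been realized with colloids~\cite{lop08}.

Several feedback rules have been proposed for $N$ particles that share one potential: instant maximization of the velocity~\cite{cao04}, the threshold protocol~\cite{din05,fei06}, and the maximal net displacement protocol~\cite{cra08}. Feito and Cao~\cite{fei09} compared them. They concluded that the first is optimal for $N=1$, and that the second is optimal for $N\to\infty$ because it reproduces the best periodic switching. They left every other $N$ open. Roca, Villaluenga and Dinis~\cite{roc14} later wrote the Bellman recursion for the time-discretized system and solved it numerically for $N=2$. The dependence on $N$ has been studied for particular protocols, by approximations and simulations. For instant maximization with a sawtooth potential, the reported flux decays as $1/\ln N$ when the asymmetry helps the feedback, and as $N^{-1/2}$ when it is absent or opposes it~\cite{cao04,fei08}.

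In the present work we study the optimum over all protocols. After introducing the model, we obtain the optimal protocol for each $N$ (Sec.~\ref{sec:w}) and compare it with instant maximization (Sec.~\ref{sec:i}). We then prove sharp bounds on the optimal flux as a function of $N$, which reveal a new $N^{-3/4}$ law (Sec.~\ref{sec:a}). Next we show that matching the best periodic switching does not ensure optimality for $N\to\infty$ (Sec.~\ref{sec:p}). The remaining questions are collected in Sec.~\ref{sec:d}.

\section{Collective flashing ratchet}

We use units in which the spatial period is $2\pi$ and the friction coefficient and $k_BT$ equal one. The positions obey
\begin{equation}
dx_i=\alpha(t)F(x_i)\,dt+\sqrt2\,dW_i,\qquad i=1,\dots,N,
\end{equation}
where $F=-V'$, the potential $V$ is smooth, periodic and not constant, and the $W_i$ are independent Wiener processes. A \emph{protocol} is any nonanticipating process $\alpha(t)\in[0,1]$. It may use the whole past and additional randomness. The optimal flux is
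\begin{equation}
v_N=\sup_\alpha\,\limsup_{T\to\infty}\frac1T\,\E\int_0^T\alpha f\,dt,\qquad f=\frac1N\sum_{i=1}^NF(x_i).
\end{equation}
Our main example is the potential of Refs.~\cite{din05,fei09},
\begin{equation}\label{pot}
V_\epsilon(x)=\epsilon\left(\sin x+\tfrac12\sin2x\right),
\end{equation}
of height $3\sqrt3|\epsilon|/2$. Changing the sign of $\epsilon$ gives its mirror image.

Let $\mathcal P$ be the set of deterministic periodic protocols, of any period. Their flux $v[\alpha]$ does not depend on $N$, and we put $\vol=\sup_{\mathcal P}v[\alpha]\ge0$. Given a deterministic $\alpha$ on $[0,T]$, let $\alpha^T$ be its periodic repetition and $X_T[\alpha]$ the mean displacement it produces. For any initial distribution,
\begin{equation}\label{rep}
\left|X_T[\alpha]-Tv[\alpha^T]\right|\le2\pi .
\end{equation}
Indeed, trajectories with the same noise cannot cross, so an initial distance in $[0,2\pi]$ stays in that interval. Changing the initial distribution therefore changes $X_T$ by at most $2\pi$.

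Below, $\Theta$ is the Heaviside function and $s_+=\max(s,0)$. Dots denote time derivatives and $\langle\cdot\rangle$ the average over a time period. The positive constants $c,C$ may depend on $V$, but not on $N$, on time or on the protocol.

\section{The weighted force protocol}\label{sec:w}

Consider the equation
\begin{equation}\label{hjb}
\Delta h+S_+=Nv,\qquad S(x)=\sum_{i=1}^Nw_i(x)F(x_i),\qquad w_i=1+\partial_ih,
\end{equation}
for a number $v$ and a function $h(x_1,\dots,x_N)$ periodic in each variable. The \emph{weighted force protocol} is the on--off rule
\begin{equation}\label{opt}
\alpha(t)=\Theta\big(S(x(t))\big).
\end{equation}

\emph{For every $N$, Eq.~\eqref{hjb} has a $C^2$ solution, unique up to a constant added to $h$. We have $v=v_N$, and the protocol~\eqref{opt} attains this flux. A stationary rule $\alpha(x)$ is optimal if and only if $\alpha S=S_+$ almost everywhere. The weights satisfy}
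\begin{equation}\label{wb}
\frac{\kappa}{e^{\kappa}-1}\le w_i\le\frac{\kappa}{1-e^{-\kappa}},\qquad \kappa=\frac\pi2(\max F-\min F),
\end{equation}
\emph{and $v_{N+1}<v_N$.}

Equation~\eqref{hjb} is the stationary, continuous-time counterpart of the recursion in Ref.~\cite{roc14}. Existence and verification follow the standard scheme of ergodic control~\cite{abg12}. The bound~\eqref{wb} uses the doubling of variables of Ishii and Lions~\cite{il90}, applied to a single coordinate.

For $\sigma>0$, the discounted equation $\sigma h=\Delta h+S_+$ has a classical periodic solution, since its nonlinearity is Lipschitz in the gradient~\cite{abg12,gt83}. Put $U=\sum_jx_j+h$ and
\[
\varphi(d)=2\pi\,\frac{1-e^{-\kappa d/2\pi}}{1-e^{-\kappa}},\qquad0\le d\le2\pi .
\]
Let $x'$ be $x$ with $x_i$ replaced by $x_i+d$. The function $U(x')-U(x)-\varphi(d)$ is periodic in $x$ and vanishes at $d=0$ and $d=2\pi$. Suppose that its maximum is positive. At the maximum,
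\[
\partial_iU(x')=\partial_iU(x)=\varphi'(d),\qquad \partial_jU(x')=\partial_jU(x)\quad(j\ne i).
\]
Varying each $x_j$ with $j\neq i$, and moving $x_i$ and $x_i'$ in opposite directions, gives $\Delta U(x')-\Delta U(x)\le4\varphi''(d)$. Hence
\[
\sigma[h(x')-h(x)]\le4\varphi''+(\max F-\min F)\varphi'=0 .
\]
But $h(x')-h(x)>\varphi(d)-d\ge0$, a contradiction. Thus $U(x')-U(x)\le\varphi(d)$, and the limits $d\to0$ and $d\to2\pi$ give $\varphi'(2\pi)\le w_i\le\varphi'(0)$. This is~\eqref{wb}.

The maximum principle bounds $\sigma h$, so elliptic estimates~\cite{gt83} make $h-h(0)$ precompact in $C^2$ as $\sigma\to0$. Any limit solves~\eqref{hjb} and satisfies~\eqref{wb}. For an arbitrary protocol, It\^o's formula applied to $U$ then gives
\begin{equation}\label{loss}
\E\int_0^T\alpha f\,dt=vT-\frac1N\E\int_0^T(S_+-\alpha S)\,dt-\frac1N\E\big[h(x(T))-h(x(0))\big].
\end{equation}
The integrand $S_+-\alpha S$ is nonnegative and vanishes for~\eqref{opt}. Therefore $v=v_N$ for all initial positions, and~\eqref{opt} is optimal. Every stationary rule defines an ergodic diffusion on the torus with a positive invariant density~\cite{abg12}, so~\eqref{loss} also gives the criterion for optimality. The difference of two solutions of~\eqref{hjb} solves a homogeneous linear equation with bounded drift, and is constant by the strong maximum principle. In particular $h$ is symmetric under permutations.

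Now run the rule~\eqref{opt} for $N+1$ particles. By symmetry each has mean velocity $v_{N+1}$. Any $N$ of them form an $N$-particle ratchet under an admissible protocol, so $v_{N+1}\le v_N$. By~\eqref{loss}, equality would require $\alpha S=S_+$ almost everywhere for each such group. Consider configurations near one with $F(x_1)>0>F(x_2)$ and all other particles at zeros of $F$. As the weights are positive, the group without particle 2 requires $\alpha=1$, whereas the group without particle 1 requires $\alpha=0$. Hence $v_{N+1}<v_N$.

\section{The instant maximization protocol}\label{sec:i}

The \emph{instant maximization protocol}~\cite{cao04} is $\alpha=\Theta(f)$. For $N=1$ it coincides with~\eqref{opt}, because $w_1>0$. This recovers the one-particle result of Ref.~\cite{fei09}. For $N=2$ it was beaten numerically in Ref.~\cite{roc14}. We can now treat all $N$.

\emph{For the potential~\eqref{pot} and each $N\ge2$, instant maximization is strictly suboptimal for all $\epsilon>0$, with at most finitely many exceptions in any bounded interval.}

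Write $F=\epsilon F^0$, with $F^0=-\cos x-\cos2x$, which has simple zeros at $\pm\pi/3$. Let $g_\epsilon$ be the periodic solution of zero mean of
\[
\Delta g+\epsilon\,\Theta\Big(\sum_jF^0(x_j)\Big)\sum_iF^0(x_i)(1+\partial_ig)=\text{const}.
\]
By the Fredholm alternative and the maximum principle, this linear problem is uniquely solvable in $W^{2,p}\subset C^1$, $p>N$, for every real $\epsilon$. The solution is therefore analytic in $\epsilon$.

If instant maximization is optimal, then $h-g_\epsilon$ is constant and $Sf\ge0$ everywhere. Moving $x_1$ and $x_2$ near $x^*=(-\pi/3,\pi/3,\dots,\pi/3)$ shows that $w_1(x^*)=w_2(x^*)$. It thus suffices to prove that the analytic function $\epsilon\mapsto(\partial_2-\partial_1)g_\epsilon(x^*)$ is not identically zero. As $F^0$ is even, its derivative at $\epsilon=0$ is
\begin{equation}\label{der}
2\int_0^\infty\Big[\partial_2\,e^{t\Delta}\Big(\sum_iF^0(x_i)\Big)_+\Big](x^*)\,dt .
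\end{equation}

With the other coordinates fixed, the positive part is an integral over levels $s$ of the indicators of $\{F^0(x_2)>s\}$. Each nontrivial level set meets $(0,\pi)$ in an interval $(y_-,y_+)$. Either $y_+=\pi$ or $\cos y_-+\cos y_+=-1/2$, so its midpoint $m$ exceeds $\pi/2$. It contributes $p_t(y_-)-p_t(y_+)$, where $p_t$ is the Dirichlet heat kernel of $(0,\pi)$ with source at $\pi/3$. On $(2m-\pi,m)$, the function $p_t(y)-p_t(2m-y)$ solves the heat equation with nonnegative initial data. It is zero at the right end and positive at the left end. By the maximum principle it is positive at $y_-$, and hence~\eqref{der} is positive.

\section{The attenuated maximization protocol}\label{sec:a}

For many particles it is useful to reduce the amplitude of the previous rule. The \emph{attenuated maximization protocol} is
\begin{equation}\label{att}
\alpha(t)=a\,\Theta(f(t)),\qquad0<a\le1 .
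\end{equation}
It provides the power-law lower bounds in the following result.

\emph{For every potential and every $N$,}
\begin{equation}\label{main}
\max\{\vol,\;cN^{-3/4}\}\le v_N\le\vol+CN^{-1/2}.
\end{equation}
\emph{Neither exponent can be improved. If $V$ has a reflection symmetry, then $\vol=0$ and $v_N\ge cN^{-1/2}$. There is also an $\epsilon_0>0$ such that, for the potential~\eqref{pot} with $-\epsilon_0\le\epsilon<0$,}
\begin{equation}\label{34}
\vol=0,\qquad cN^{-3/4}\le v_N\le CN^{-3/4}.
\end{equation}
\emph{In these two cases~\eqref{att} is optimal up to a constant factor, with $a$ a small constant and a small multiple of $N^{-1/4}$, respectively.}

\subsection{Fluctuations and the upper bound}

We compare the particles with the mean-field equation driven by the same random control, as is done for finite Markov decision processes in Ref.~\cite{gas12}. Here the estimate must be uniform in time.

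Let $\mu_t=N^{-1}\sum_i\delta_{x_i(t)}$ on the circle, and write $\mu_t(\phi)=\int\phi\,d\mu_t$. For each realization of $\alpha$, let $\rho_t$ solve the Fokker--Planck equation
\[
\dot\rho_t(\phi)=\rho_t(L_\alpha\phi),\qquad L_\alpha=\partial_x^2+\alpha(t)F\partial_x,\qquad\rho_0=\mu_0 .
\]
Split $\nu=\mu-\rho$ as $\nu=Z+R$, where
\[
Z_t(\phi)=\frac{\sqrt2}{N}\sum_i\int_0^t\big(e^{(t-s)\partial_x^2}\phi'\big)(x_i(s))\,dW_i(s).
\]
The It\^o isometry gives $\E|Z_t(e^{iqx})|^2\le1/N$ for each integer $q$, so $\E\|Z_t\|^2_{H^{-1}}\le C/N$. The remainder obeys $\dot R(\phi)=R(L_\alpha\phi)+\alpha Z(F\phi')$. This equation has no stochastic differential and can be solved path by path:
\[
R_t(\phi)=\int_0^t\alpha(s)\,Z_s(F\partial_xP_{s,t}\phi)\,ds,
\]
with $P_{s,t}$ the backward propagator of $L_\alpha$.

The transition density over unit time has a positive lower bound depending only on $\max|F|$~\cite{aro68}. The oscillation of $P_{s,t}\phi$ therefore decays exponentially, uniformly in $\alpha$. The usual energy estimates, which need smoothness of the drift only in $x$, turn this into $\|\partial_xP_{s,t}\phi\|_{H^1}\le Ce^{-c(t-s)}\|\phi\|_{H^2}$. For any protocol with $\alpha\le a\le1$ we conclude that
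\begin{equation}\label{fl}
\E\|R_t\|_{H^{-2}}^2\le Ca^2/N,\qquad\E\|\nu_t\|^2_{H^{-2}}\le C/N .
\end{equation}
Moreover,
\begin{equation}\label{split}
\int_0^T\alpha f\,dt=X_T[\alpha]+\int_0^T\alpha\,\nu_t(F)\,dt,
\end{equation}
where $X_T[\alpha]=\int_0^T\alpha\rho_t(F)\,dt$ is the open-loop displacement evaluated on the realized path of $\alpha$. Equations~\eqref{rep} and~\eqref{fl} give the upper bound in~\eqref{main}. The inequality $v_N\ge\vol$ holds by definition.

\subsection{Lower bounds}

Use the protocol~\eqref{att}, whose mean instant velocity is $a\,\E f_+$. Duhamel's formula reads
\begin{equation}\label{duh}
\rho_t(\phi)=\rho_0(e^{t\partial_x^2}\phi)+\int_0^t\alpha(s)\,\rho_s\big(Fe^{(t-s)\partial_x^2}\phi'\big)\,ds,
\end{equation}
and it holds for $\mu$ after taking expectations. Hence $\rho_t(\phi)$ and $\E\mu_t(\phi)$ differ from the spatial mean of $\phi$ by at most $C(a+e^{-t})\|\phi\|_{C^1}$. The spatial mean of $Fe^{\tau\partial_x^2}F'$ is zero. A second use of~\eqref{duh} therefore gives $|\rho_t(F)|\le Ca^2$ for large $t$.

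For small $a$ and large $t$ we also get
\[
\E Z_t(F)^2\ge\frac2N\int_0^1\E\mu_{t-\tau}\big((e^{\tau\partial_x^2}F')^2\big)\,d\tau\ge\frac cN .
\]
The quadratic variation of the integral defining $Z_t(F)$ is at most $C/N$, so $\E Z_t(F)^4\le C/N^2$. As $Z_t(F)$ has zero mean, H\"older's inequality gives $\E Z_t(F)_+=\frac12\E|Z_t(F)|\ge cN^{-1/2}$. From $f=\rho(F)+Z(F)+R(F)$ we obtain
\begin{equation}\label{low}
v_N\ge a\left(cN^{-1/2}-CaN^{-1/2}-Ca^2\right).
\end{equation}
Taking $a$ to be a small multiple of $N^{-1/4}$ completes the proof of~\eqref{main}.

If $V$ is symmetric, start all the particles at the center of symmetry. Then $\rho_t(F)=0$ for every $\alpha$. Thus $\vol=0$, the last term of~\eqref{low} is absent, and a small constant $a$ gives $v_N\ge cN^{-1/2}$.

\subsection{Open-loop flux in a weak potential}

To prove~\eqref{34} we must show that every modulation pays a definite price for working against the asymmetry. For $\alpha\in\mathcal P$, let $u$ be the periodic solution of $u-\ddot u=\alpha$, and put $I=\langle u\dot u^2\rangle$. We will prove that \emph{for the potential~\eqref{pot} with $0<|\epsilon|\le\epsilon_0$, and for all $\alpha\in\mathcal P$,}
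\begin{equation}\label{coer}
v[\alpha]/\epsilon^3\ge I/4 .
\end{equation}

We begin with an expansion for any trigonometric polynomial $F=\sum F_me^{imx}$ with $A=\sum|F_m|<1$. Its leading term is the known high-temperature approximation~\cite{roz08}. Define the filter $K_\lambda g(t)=\int_0^\infty\lambda e^{-\lambda s}g(t-s)\,ds$, and its transpose $K^\top_\lambda$ with $g(t+s)$ in place of $g(t-s)$. In the periodic state, the modes $\hat\rho_q=\rho_t(e^{iqx})$ satisfy $\hat\rho_0=1$, $|\hat\rho_q|\le1$ and
\[
\hat\rho_q=\frac iq\,K_{q^2}\Big(\alpha\sum_mF_m\hat\rho_{q+m}\Big),\qquad q\ne0 .
\]
Iterating this relation in $v[\alpha]=\langle\alpha\sum F_m\hat\rho_m\rangle$ gives
\begin{equation}\label{ser}
v[\alpha]=\sum_{n\ge2}\ \sum_{m_1,\dots,m_n}\frac{i^{n-1}F_{m_1}\cdots F_{m_n}}{q_1\cdots q_{n-1}}\,G(q_1^2,\dots,q_{n-1}^2).
\end{equation}
Here $q_j=m_1+\dots+m_j$ is nonzero for $j<n$ and zero for $j=n$, and
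\[
G(\lambda_1,\dots,\lambda_{n-1})=\langle\alpha K_{\lambda_1}(\alpha K_{\lambda_2}(\cdots K_{\lambda_{n-1}}\alpha))\rangle\in[0,1].
\]
The absolute values of the coefficients of order $n$ add up to at most $A^n$. The coefficients themselves add up to zero, because a constant $\alpha$ has $G=\alpha^n$ and no flux. The order $n=2$ cancels under $m_1\to-m_1$.

For $V=\sum_{k>0}b_k\sin kx$ we have $F_{\pm k}=-kb_k/2$, and so
\begin{align}
v[\alpha]&=\frac18\sum_{k,l>0}b_kb_lb_{k+l}\,J_{k,l}[\alpha]+O(A^4),\label{cub}\\
J_{k,l}&=kH\big(l^2,(k+l)^2\big)+lH\big(k^2,(k+l)^2\big)-(k+l)H(k^2,l^2),\nonumber
\end{align}
uniformly in $\alpha$ as $A\to0$. We have put $H(\lambda,\lambda')=G(\lambda,\lambda')+G(\lambda',\lambda)$, where
\begin{equation}\label{G2}
G(\lambda,\lambda')=\langle\alpha\,(K_\lambda^\top\alpha)(K_{\lambda'}\alpha)\rangle .
\end{equation}

\emph{The third order.} For the potential~\eqref{pot} this term is $\epsilon^3J/8$, with $J=H(1,4)-H(1,1)$. Let $z$ be the periodic solution of $z-\ddot z/16=\alpha$. Then $K_1\alpha$ and $K_1^\top\alpha$ equal $u\mp\dot u$, while $K_4\alpha$ and $K_4^\top\alpha$ equal $z\mp\dot z/4$. In particular $|\dot u|\le u\le1$, and
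\[
J=\big\langle\alpha\,(2uz-\tfrac12\dot u\dot z-2u^2+2\dot u^2)\big\rangle .
\]
Integration by parts gives
\begin{gather*}
\langle\alpha u^2\rangle=\langle u^3\rangle+2I,\qquad\langle\alpha\dot u^2\rangle=I,\qquad\langle\alpha uz\rangle=\langle u^2z+z\dot u^2+u\dot u\dot z\rangle,\\
\langle\alpha\dot u\dot z\rangle=\langle u\dot u\dot z+8(z-u)\dot u^2\rangle,\qquad\langle u\dot u\dot z\rangle=8\langle u^2(u-z)\rangle+16I .
\end{gather*}
In terms of $r=(z-u)/15$, it follows that $J=24I-30\langle r\dot u^2\rangle-150\langle u^2r\rangle$. The function $r$ satisfies $16r=\ddot r-\ddot u$. Multiplying this equation by $u^2$ and by $ur$, and averaging, we find
\[
8\langle u^2r\rangle=I-\langle u\dot u\dot r\rangle,\qquad
\langle u\dot u\dot r\rangle=\langle u\dot r^2+\dot ur\dot r+16ur^2-r\dot u^2\rangle .
\]
Therefore
\[
4J=\big\langle21u\dot u^2-195\,r\dot u^2+75\,(u\dot r^2+\dot ur\dot r+16ur^2)\big\rangle .
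\]
Since $|\dot u|\le u$, we have $u\dot r^2+\dot ur\dot r\ge-ur^2/4$ and $195|r|\dot u^2\le9u\dot u^2+1057ur^2$. As $75\cdot63/4>1057$, we conclude that
\begin{equation}\label{J3}
J\ge3I .
\end{equation}

\emph{The higher orders.} The error in~\eqref{cub} is not sufficient for~\eqref{coer}, because $I$ can be arbitrarily small. We claim that, for $n\ge3$ and $1\le\lambda_j\le\Lambda$,
\begin{equation}\label{hi}
|G(\lambda_1,\dots,\lambda_{n-1})-\langle u^n\rangle|\le Cn^5\Lambda^3I,
\end{equation}
with an absolute constant $C$.

Take $n$ times $\tau_j$, labeled in random order, whose successive gaps $d_j$ (counted from the right) are independent exponentials of rates $\lambda_j$. Their density modulo a common shift is $\Gamma=\frac1{n!}\prod_j\lambda_je^{-\lambda_jd_j}$. Their diameter $D$ has $\E D\le n-1$ and $\E D^3\le Cn^3$. We have $G=\mathcal G(\alpha,\dots,\alpha)$ for the symmetric form
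\[
\mathcal G(g_1,\dots,g_n)=\int\Gamma(\tau)\Big\langle\prod_jg_j(t+\tau_j)\Big\rangle d\tau .
\]
Writing $u_j=u(t+\tau_j)$, our basic estimate is
\begin{equation}\label{tri}
\langle|\dot u_1\dot u_2|\,u_3\rangle\le(1+D)I .
\end{equation}
Indeed, $u_3$ is at most $\min(u_1,u_2)$ plus the integral of $|\dot u|$ over an interval of length $D$. The first part contributes at most $\frac12\langle u_1\dot u_1^2+u_2\dot u_2^2\rangle=I$. By H\"older's inequality the second contributes at most $D\langle|\dot u|^3\rangle\le DI$.

With $\alpha_\theta=u-\theta\ddot u\in[0,1]$, Taylor's formula gives
\begin{equation}\label{tay}
G=\mathcal G(u,\dots,u)-n\,\mathcal G(\ddot u,u,\dots,u)+n(n-1)\int_0^1(1-\theta)\,\mathcal G(\ddot u,\ddot u,\alpha_\theta,\dots,\alpha_\theta)\,d\theta .
\end{equation}
For the first term, the function $s\mapsto\langle\prod_ju(t+s\tau_j)\rangle$ has value $\langle u^n\rangle$ and zero slope at $s=0$. By shift invariance its second derivative is $-\sum_{i<j}(\tau_i-\tau_j)^2\langle\dot u_i\dot u_j\prod_{l\ne i,j}u_l\rangle$, with the averages taken at the shifts $s\tau$. By~\eqref{tri}, the first term thus differs from $\langle u^n\rangle$ by at most $n^2\E[D^2(1+D)]I\le Cn^5I$. Also by shift invariance, the second term equals $n(n-1)\mathcal G(\dot u,\dot u,u,\dots,u)$, whose modulus is at most $n^3I$.

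In the last term we integrate by parts in $\tau_1$ and $\tau_2$. The density $\Gamma$ is continuous. The ratio $\partial_j\Gamma/\Gamma$ depends only on the rank of $\tau_j$ and has modulus at most $\Lambda$. Hence
\[
|\partial_1\partial_2\Gamma|\le\tilde\Gamma:=[\Lambda^2+2\Lambda\,\delta(\tau_1-\tau_2)]\,\Gamma,\qquad\int(1+D)\,\tilde\Gamma\,d\tau\le Cn\Lambda^2 .
\]
We bound the factors $\alpha_\theta$ at $\tau_4,\dots,\tau_n$ by one. For the remaining factor, integration by parts and $|\dot u|\le u$ give $\int\Gamma\alpha_\theta(t+\tau_3)\,d\tau_3\le(1+\Lambda)\int\Gamma u_3\,d\tau_3$. By~\eqref{tri}, the last term of~\eqref{tay} is then at most $Cn^3\Lambda^3I$ in modulus. This proves~\eqref{hi}.

The coefficients of each order in~\eqref{ser} add up to zero, so we may subtract $\langle u^n\rangle$ from every $G$. For the potential~\eqref{pot}, $A=2|\epsilon|$ and $q_j^2\le4n^2$. Thus, for $|\epsilon|\le1/4$,
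\[
|v[\alpha]-\epsilon^3J/8|\le CI\sum_{n\ge4}n^{11}(2|\epsilon|)^n\le C\epsilon^4I,
\]
with absolute constants. Together with~\eqref{J3}, this proves~\eqref{coer}.

\subsection{Operation against the asymmetry}

Let $-\epsilon_0\le\epsilon<0$. Then~\eqref{coer} gives $\vol=0$. For an arbitrary feedback protocol, define the smoothed control $y=K_1^2\alpha$, taking $\alpha=0$ for $t<0$. It is nonanticipating and satisfies $0\le y\le1$, $|\dot y|\le1$ and $\alpha-y=2\dot y+\ddot y$. We bound both terms of~\eqref{split} by means of
\[
Y=\Big(\frac1T\,\E\int_0^T|\dot y|^3dt\Big)^{1/3}.
\]

For the first term, let $u$ and $I$ correspond to the periodic repetition $\alpha^T$ of the realized path. The function $\tilde y=K_1^2\alpha^T$ equals $(2K_1-1)u$, so $\langle|\dot{\tilde y}|^3\rangle\le27\langle|\dot u|^3\rangle\le27I$. Also $|\dot y-\dot{\tilde y}|\le C(1+t)e^{-t}$ on $[0,T]$. Equations~\eqref{rep} and~\eqref{coer} then give
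\begin{equation}\label{cost}
\E X_T[\alpha]\le C-\frac{|\epsilon|^3}{108}\,TY^3 .
\end{equation}

For the second term, let $\chi_y(x)$ be the periodic function with $\chi_y(0)=0$ and $1+\chi_y'\propto e^{yV}$. Put $\psi_y=F(1+\chi_y')$. Then $L_\alpha\chi_y=(\alpha-y)\psi_y-\alpha F$, and It\^o's formula yields
\[
d\big[\dot y\,\nu(\psi_y)-\nu(\chi_y)\big]=\alpha\,\nu(F)\,dt+\dot y\,\nu\big(L_\alpha\psi_y+\dot y\,\partial_y\psi_y-2\psi_y-\partial_y\chi_y\big)\,dt+d\mathcal M,
\]
with $\mathcal M$ a martingale. The terms in $\ddot y$ have canceled. The bracket on the left is bounded, and the test function on the right is uniformly bounded in $H^2$. By~\eqref{fl} and H\"older's inequality,
\begin{equation}\label{gain}
\E\int_0^T\alpha\,\nu_t(F)\,dt\le C+CN^{-1/2}\,TY .
\end{equation}
Adding~\eqref{cost} and~\eqref{gain}, we obtain
\[
v_N\le\sup_{Y\ge0}\Big(CN^{-1/2}Y-\frac{|\epsilon|^3}{108}Y^3\Big)\le C'N^{-3/4},
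\]
which completes the proof of~\eqref{34}.

\section{The periodic switching protocol}\label{sec:p}

By~\eqref{main}, $v_N\to\vol$. In Refs.~\cite{din05,fei09} the best open-loop operation is identified with the best \emph{periodic switching}, which has one on interval and one off interval per period. This identification fails for general potentials. Let $\mathcal P_M$ be the set of periodic protocols, of any period, with total variation at most $M$ per period. It contains all on--off protocols with at most $M/2$ pulses per period.

\emph{For every $M$ and every $\delta>0$ there is a potential, with a single minimum and a single maximum per period, such that}
\begin{equation}\label{fail}
\sup_{\mathcal P_M}|v[\alpha]|<\delta\,\vol .
\end{equation}

The idea is to build a potential that responds only when two incommensurate frequencies are present together. Let $\mathcal B$ be the Banach space of bounded complex functions on $\mathcal P$. Call a real $\Phi\in\mathcal B$ \emph{selective} if $\sup_{\mathcal P_M}|\Phi|<\delta\sup_{\mathcal P}\Phi$. This is an open condition, and it is preserved by positive factors and by rescaling time.

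The kernel of $K_\lambda$ is holomorphic in $L^1$ for $\operatorname{Re}\lambda>0$, with norm $|\lambda|/\operatorname{Re}\lambda$. Hence $J_{k,l}\in\mathcal B$ extends holomorphically to complex wave numbers with $|\arg k|,|\arg l|<\pi/4$. In this domain choose
\[
k^2=\lambda=\eta+i,\qquad l^2=\lambda'=\eta-i\sqrt2,\qquad\eta\to0^+ .
\]
The real part of $(k+l)^2$ tends to $2^{5/4}>0$. Therefore, in $\mathcal B$,
\begin{equation}\label{res}
\eta^2J_{k,l}=-(k+l)\,\eta^2H(\lambda,\lambda')+O(\eta).
\end{equation}
The filters $\eta K_\lambda/\lambda$ and $\eta K^\top_\lambda/\lambda$ multiply $e^{i\omega t}$ by $\eta/[\eta+i(\operatorname{Im}\lambda\pm\omega)]$. They select $|\omega|=1$, and those for $\lambda'$ select $|\omega|=\sqrt2$.

Let $\alpha\in\mathcal P_M$ have fundamental frequency $\Omega$. Its Fourier coefficients obey $|\hat\alpha_n|\le M/(2\pi|n|)$. Since $\sqrt2$ is irrational, for each $n_0$ there is a $d>0$, independent of $\Omega$, such that at least one of $1$ and $\sqrt2$ is at distance $d$ or more from $\{n\Omega:|n|\le n_0\}$. After normalization, one of the two filtered signals in~\eqref{G2} thus has mean square at most $\eta^2/d^2+M^2/n_0$, and the other at most one. As $n_0$ is arbitrary, \eqref{res} tends to zero uniformly on $\mathcal P_M$.

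On the other hand, take a rational $\theta$ with $|\theta-\sqrt2|\le\eta^2$ and the periodic protocol
\[
\alpha_*(t)=\tfrac12+\tfrac16\left[\cos t+\cos\theta t+\cos(1+\theta)t\right].
\]
The normalized filtered signals in $G(\lambda,\lambda')$ are $e^{it}/12$ and $e^{i\theta t}/12$, up to $O(\eta)$. Those in $G(\lambda',\lambda)$ are their conjugates, to the same accuracy. Hence $\eta^2H\to2\sqrt2/12^3\ne0$. For small $\eta$, the real part of $J_{k,l}/J_{k,l}[\alpha_*]$ is therefore selective.

We now return to real wave numbers. A continuous linear functional on $\mathcal B$ that annihilates all $J_{k,l}$ with $k,l>0$ also annihilates their holomorphic extension. By the Hahn--Banach theorem, the extension lies in their closed linear span. Taking real parts, we obtain a selective finite sum $\sum_jc_jJ_{k_j,l_j}$ with real $c_j$ and positive $k_j,l_j$.

Perturb the $k_j,l_j$ to rational values such that the numbers $k_j$, $l_j$, $k_j+l_j$ are all distinct, and none is the sum of two of them (possibly equal) except in the evident way. This only requires avoiding finitely many hyperplanes. Since $J_{Qk,Ql}[\alpha]=QJ_{k,l}[\alpha(\cdot/Q^2)]$, we can rescale them all to be integer multiples of $3$. Set
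\[
V(x)=\epsilon\Big\{B\sin x+\sum_j\big[\sin k_jx+\sin l_jx+4c_j\sin(k_j+l_j)x\big]\Big\},
\]
with $B$ so large that $V$ has just two critical points per period. The wave number $1$ enters no term of~\eqref{cub}. Thus $v[\alpha]/\epsilon^3\to\sum_jc_jJ_{k_j,l_j}[\alpha]$ uniformly on $\mathcal P$ as $\epsilon\to0^+$. For small $\epsilon$ the flux is therefore selective, which is~\eqref{fail}.

The gain does not depend on allowing intermediate amplitudes, since the on--off rule~\eqref{opt} achieves at least $\vol$ for every $N$.

\section{Discussion and open questions}\label{sec:d}

The weighted force protocol answers the question of Ref.~\cite{fei09} for every number of particles and every smooth potential. The answer is not in closed form, as the weights must be computed from Eq.~\eqref{hjb}. For many particles that computation can be avoided at a known cost. The best open-loop operation loses at most $CN^{-1/2}$, and the attenuated protocol has the optimal order in the two cases with $\vol=0$ treated above.

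The exponent $3/4$ has a simple origin. A modulation of size $a$ gains $aN^{-1/2}$ from the force fluctuations and loses $a^3$ to the ordinary ratchet effect, which points the other way. Equation~\eqref{34} shows that no protocol escapes this balance. In particular, the $N^{-1/2}$ decay reported for an opposing sawtooth~\cite{fei08} does not carry over to the weak smooth potential~\eqref{pot}. Our proof of the upper bound in~\eqref{34} covers neither the sawtooth nor large heights.

The potentials of Sec.~\ref{sec:p} are specially designed. They show that no bound on the number of pulses per period suffices for all ratchets, even up to a constant factor in the flux. They do not decide whether periodic switching is optimal for the particular potential~\eqref{pot} with $\epsilon>0$. That question, and the exact order of $v_N-\vol$ in the same case, are not settled here.

\end{document}
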